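\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Odd cycles and the square of a cover ideal]{Odd cycles and the square of a cover ideal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the cover ideal of a finite simple graph $G$. Francisco, H\`a and Van Tuyl proved that the associated primes of $J^2$ correspond to the edges and the induced odd cycles of $G$. We give a short proof that rests on deleting one vertex from a minimal set on which a monomial fails to factor into two covers. The same argument yields the irreducible decomposition of $J^2$ and the multiplicity of every associated prime.
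\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

An {\bf odd hole} in a graph is an induced cycle of odd length at least five. By the Strong Perfect Graph Theorem \cite{CRST}, odd holes in a graph and in its complement are the only obstructions to perfection. Francisco, H\`a and Van Tuyl \cite{FHVT1} discovered that all induced odd cycles of a graph can be read off from the associated primes of a single monomial ideal. The purpose of this note is to prove their theorem by a short argument that uses only textbook facts.

To state it, let $G$ be a simple graph with vertex set $V=\{1,\dots,n\}$ and edge set $E$, and let $R=k[x_1,\dots,x_n]$, where $k$ is any field. The {\bf cover ideal} of $G$, which is the Alexander dual of the edge ideal, is
\[ J=\bigcap_{\{i,j\}\in E}(x_i,x_j). \]
For $S\subseteq V$, write $G_S$ for the induced subgraph on $S$, and put $P_S=(x_i \mid i\in S)$ and $x_S=\prod_{i\in S}x_i$.

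\begin{theorem}[{\cite[Theorem 1.1]{FHVT1}}] \label{t.main}
A prime ideal belongs to $\Ass(R/J^2)$ if and only if it equals $P_S$ for a set $S\subseteq V$ such that
\begin{enumerate}
\item $S$ is an edge of $G$, or
\item $G_S$ is an odd cycle.
\end{enumerate}
\end{theorem}

We know of three earlier proofs. The original one starts from the classification of irreducible $2$-covers in \cite{DV,HHT}, uses it to find the irreducible decomposition of $J^2$, and takes radicals. The second is the case of the square in the description of $\Ass(R/J^s)$ in \cite[Section 4]{FHVT2}, which uses expansions of graphs, generalized Alexander duality, and the secant ideals of \cite{SS}. The third, due to Terai and Trung \cite{TT}, is the closest to ours. They describe the saturation of the square of any squarefree monomial ideal by ``$2$-saturating sets'' of a hypergraph, localize to obtain the associated primes, and then determine these sets for the hypergraph of vertex covers of $G$ (\cite[Lemma 2.1, Theorem 3.1 and Proposition 5.2]{TT}).

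Our proof works with the minimal primes of the ideals $J^2:m$, where $m$ is a monomial. They correspond to the minimal sets of vertices on which $m$ is not a product of two covers. Deleting one vertex shows that such a set is an edge unless all its variables have exponent one in $m$, and in that case a factorization is just a $2$-coloring. Both directions of the theorem come from this one computation: $m=1$ gives all the edges, and $m=x_1\cdots x_n$ gives all the induced odd cycles. We need no classification of $2$-covers, no decomposition of $J^2$, and no auxiliary graph or hypergraph. Nor do we need to construct a separate annihilated element for each prime.

Several ingredients have precedents. The radicals of the ideals $I:m$ are a standard tool, known as associated radicals or, in simplicial form, degree complexes; see \cite[Section 1]{TT}, and \cite[Section 2]{HV} for symbolic powers of cover ideals. Our Lemma \ref{l.primes} is an elementary form of the localization in \cite[Lemma 2.11]{FHVT2} and \cite[Lemma 1.3]{TT}. The link between factorizations of $x_1\cdots x_n$ and $2$-colorings appears in \cite[Theorem 5.1]{HHT} and \cite[Theorem 3.2]{FHVT2}, and this monomial is used for a single odd cycle in \cite[Section 3]{FHM}. Deleting a vertex from a minimal obstruction is the usual way to study color-critical graphs. What we contribute is the combination of these ideas into a direct proof.

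The computation also recovers the tests for odd holes in \cite[Theorem 1.2]{FHVT1}, with an exact formula for the arithmetic degree.

\begin{theorem}[Theorem \ref{t.adeg}] \label{t.intro2}
If $G$ has $c(G)$ induced odd cycles, triangles included, then $\adeg(J^2)=3|E|+c(G)$.
\end{theorem}

Section \ref{s.prelims} recalls two standard facts and defines critical sets. Section \ref{s.oddcycles} proves Theorem \ref{t.main} and then deduces the irreducible decomposition of $J^2$. Section \ref{s.holes} treats the tests for odd holes.

\section{Graph theory and splittings of monomials} \label{s.prelims}

The first fact is algebraic. Every associated prime of a monomial ideal $I$ is generated by variables and equals $I:m$ for some monomial $m$ \cite[Corollaries 1.3.9 and 1.3.10]{HH}. Conversely, a minimal prime of $I:m$ is associated to $R/(I:m)$, which embeds in $R/I$ by multiplication by $m$. Writing $\Min$ for the set of minimal primes, we therefore have
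\begin{equation} \label{e.ass}
\Ass(R/I)=\bigcup_{m \text{ a monomial}}\Min(I:m),
\end{equation}
and every prime occurring here has the form $P_S$.

The second fact is that \emph{$S$ is minimal among the sets inducing a nonbipartite graph if and only if $G_S$ is an odd cycle}. Indeed, a graph is nonbipartite exactly when it contains an odd cycle, a shortest odd cycle has no chord, and deleting a vertex from a cycle leaves a path.

We say that a monomial $f$ {\bf covers} $S$ if every edge of $G_S$ has an endpoint $i$ with $x_i\mid f$. Thus $f\in J$ if and only if $f$ covers $V$.

\begin{definition} \label{d.split}
A monomial $m$ {\bf splits} on $S$ if $m=fg$ for monomials $f$ and $g$ that both cover $S$. The set $S$ is {\bf critical} for $m$ if $m$ splits on every proper subset of $S$, but not on $S$.
\end{definition}

Thus $m\in J^2$ if and only if $m$ splits on $V$. A splitting on $S$ is also a splitting on each subset of $S$, and whether $m$ splits on $S$ depends only on the exponents in $m$ of the $x_i$ with $i\in S$.

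\section{Critical sets and associated primes} \label{s.oddcycles}

We first identify critical sets with minimal primes, and then list them.

\begin{lemma} \label{l.primes}
The prime $P_S$ is minimal over $J^2:m$ if and only if $S$ is critical for $m$.
\end{lemma}

\begin{proof}
Since the minimal primes of $J^2:m$ are generated by variables, it suffices to show that $m$ splits on $S$ if and only if $(J^2:m)\not\subseteq P_S$. If $m=fg$ is a splitting on $S$ and $u=x_{V\setminus S}$, then $uf,ug\in J$, so $u^2$ lies in $J^2:m$ but not in $P_S$. Conversely, suppose $um\in J^2$ for a monomial $u\notin P_S$. Then $um$ splits on $S$. So does $m$, which has the same exponents on $S$.
\end{proof}

\begin{lemma} \label{l.critical}
A set $S$ is critical for $m=x_1^{a_1}\cdots x_n^{a_n}$ if and only if
\begin{enumerate}
\item $S=\{i,j\}$ is an edge and $a_i+a_j\le 1$, or
\item $G_S$ is an odd cycle and $a_i=1$ for all $i\in S$.
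\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $m$ splits on an edge $\{i,j\}$ exactly when $a_i+a_j\ge2$, and it splits on every set with at most one element. So an edge is critical exactly in case (1).

If $a_i=1$ for all $i\in S$, then a factorization $m=fg$ colors each $i\in S$ by the factor that $x_i$ divides. It is a splitting on $T\subseteq S$ exactly when no edge of $G_T$ is monochromatic. So $m$ splits on $T$ if and only if $G_T$ is bipartite, and such a set $S$ is critical exactly in case (2).

It remains to show that if $S$ is critical and is not an edge, then $a_i=1$ for all $i\in S$. Let $i\in S$, and take a splitting $m=fg$ on $S\setminus\{i\}$. Then $a_i\le1$, for otherwise we could share the copies of $x_i$ between $f$ and $g$ so that both cover $S$. Also, $i$ has a neighbor $j\in S$, for otherwise $f$ and $g$ already cover $S$. Since $\{i,j\}$ is a proper subset of $S$, we have $a_i+a_j\ge2$. But $a_j\le1$ for the same reason as $a_i\le 1$, so $a_i=1$.
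\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By \eqref{e.ass} and Lemma \ref{l.primes}, the associated primes of $J^2$ are the $P_S$ such that $S$ is critical for some monomial. By Lemma \ref{l.critical}, each such $S$ is an edge or induces an odd cycle. The same lemma shows that every edge is critical for $1$, and that every induced odd cycle is critical for $x_V$.
\end{proof}

The finer statement from which Theorem \ref{t.main} was originally derived now follows as well.

\begin{corollary}[{\cite[Theorem 3.2]{FHVT1}}] \label{c.decomposition}
The irredundant irreducible decomposition of $J^2$ is
\[ J^2=\bigcap_{\{i,j\}\in E}\big[(x_i^2,x_j)\cap(x_i,x_j^2)\big]\ \cap \bigcap_{G_S \text{ an odd cycle}}(x_i^2\mid i\in S). \]
\end{corollary}

\begin{proof}
The ideal in brackets is $(x_i,x_j)^2$. A monomial outside $J^2$ has a critical set, so by Lemma \ref{l.critical} it lies outside the right-hand side. Conversely, a monomial outside $(x_i,x_j)^2$ does not split on the edge $\{i,j\}$. A monomial outside $(x_i^2\mid i\in S)$, where $G_S$ is an odd cycle, does not split on $S$, since a splitting would give one of $x_S$. In either case the monomial is not in $J^2$. This proves the equality.

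For irredundancy, fix a component $Q$ with radical $P_S$. Put $w=x_i\,x_{V\setminus S}^2$ if $Q=(x_i^2,x_j)$, and $w=x_S\,x_{V\setminus S}^2$ if $G_S$ is an odd cycle. Then $w\notin Q$, while $w$ lies in every component involving a variable outside $S$. The only other components are $(x_i,x_j^2)$ in the first case, and those of the edges of $G_S$ in the second. They also contain $w$, so $Q$ cannot be omitted.
\end{proof}

\section{Algebraic tests for odd holes} \label{s.holes}

For a prime $P$, let $\mult_I(P)$ be the length of the largest submodule of finite length of $(R/I)_P$. The {\bf arithmetic degree} $\adeg(I)$ of a monomial ideal $I$ is the sum of $\mult_I(P)$ over $P\in\Ass(R/I)$; see \cite{STV}. In \cite[Section 4]{FHVT1} these multiplicities are computed for $J^2$ at edges and at triangles, the latter by a case analysis of standard pairs. Lemma \ref{l.critical} gives all of them at once.

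\begin{theorem} \label{t.adeg}
The multiplicity $\mult_{J^2}(P_S)$ is $3$ if $S$ is an edge, and $1$ if $G_S$ is an odd cycle. Hence $\adeg(J^2)=3|E|+c(G)$.
\end{theorem}

\begin{proof}
Let $K=k(x_j\mid j\notin S)$. The ring $R_{P_S}$ is the localization of $K[x_i\mid i\in S]$ at the ideal of the variables, and $J^2$ extends to a monomial ideal of this polynomial ring. So the largest submodule of finite length of $(R/J^2)_{P_S}$ has a $K$-basis consisting of those monomials $m$ in the variables of $S$ that are nonzero in $(R/J^2)_{P_S}$ and are killed there by a power of $P_S$. These two conditions say that $P_S$ is minimal over $J^2:m$. By Lemmas \ref{l.primes} and \ref{l.critical}, the basis is $\{1,x_i,x_j\}$ for an edge $\{i,j\}$, and $\{x_S\}$ for an odd cycle. Summing over the primes in Theorem \ref{t.main} gives the formula.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{FHVT1}}]
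Let $t(G)$ be the number of triangles of $G$, and let $L$ be the product of the linear forms $\sum_{i\in T}x_i$ over all four-element sets $T\subseteq V$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ has no odd hole;
\item[(b)] $J^2:L=J^2$;
\item[(c)] $\adeg(J^2)=3|E|+t(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (b) says that $L$ lies in no associated prime of $J^2$. Since $L\in P_S$ if and only if $|S|\ge4$, Theorem \ref{t.main} shows that (b) is equivalent to (a). The number of odd holes is $c(G)-t(G)$, so Theorem \ref{t.adeg} shows that (c) is equivalent to (a).
\end{proof}

\end{document}
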